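\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\real}{\mathbf{R}}
\newcommand{\comp}{\mathbf{C}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\z}{\mathbf{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\Large\bf Eigenvalues near a critical boundary point of the
pseudospectrum: an elementary proof
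\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf AMS Subject Classification:} 34E05, 34L20, 81Q12

\bigskip
\noindent{\bf Abstract}: We give a short proof of Hitrik's description of the
spectrum of an analytic non-selfadjoint semiclassical operator on the line, in a
fixed neighborhood of a critical value on the boundary of the pseudospectrum. The
proof rests on Hermite functions and a contraction argument for truncated power
series. It needs no complex canonical transformations and no Fourier integral
operators.

\section{Introduction and main result}

The rotated oscillator
$$
(hD_x)^2+cx^2,\qquad \Re c>0,\quad \Im c\neq 0,
$$
studied by Davies~\cite{Da}, has the eigenvalues $\sqrt{c}\,h(2k+1)$,
$k\in\nat=\{0,1,2,\ldots\}$. They lie inside the sector filled by the values of the
symbol, where the resolvent is exponentially large~\cite{DSZ}. Quasimodes with
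errors $\cO(h^\infty)$ are therefore of no use in locating them. Hitrik~\cite{Hi}
showed that the picture nevertheless survives analytic perturbations of higher
order: in an $h$-independent neighborhood of the vertex of the sector, all
eigenvalues obey a Bohr--Sommerfeld rule.

The proof in~\cite{Hi} deforms the real phase space by means of weights on the FBI
transform side, quantizes a holomorphic canonical transformation which puts the
symbol into normal form, averages the lower order terms, and ends with a Grushin
problem. Hitrik and Zworski~\cite{HiZw} gave a detailed treatment along these lines,
based on Vey's Morse lemma~\cite{Ve} and the calculus of analytic symbols, and
R\'eguer~\cite{Re} treated Toeplitz operators with complex Fourier integral
operators. Both papers obtain exponentially small errors when the full symbol is an
analytic symbol. Here we prove the theorem of~\cite{Hi}, under its original
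hypotheses, without any of these tools.

\medskip
Let $m\geq 1$ be a smooth function on $\real^2$ which tends to infinity at infinity
and satisfies $m(X)\leq C\langle X-Y\rangle^{N_0}m(Y)$. We consider the $h$-Weyl
quantization $P$ of a symbol
\begin{equation}\label{symbol}
P(X;h)\sim\sum_{j=0}^\infty h^jp_j(X),\qquad X=(x,\xi),
\end{equation}
where the symbol and its expansion are taken in the space of functions that are
holomorphic and $\cO(m(\Re X))$ in a tube $|\Im X|<1/C$. We write $p=p_0$ and
$\Sigma(p)=p(\real^2)$, and require that
\begin{equation}\label{ell}
|p(X)|\geq m(X)/C,\qquad X\in\real^2,\quad |X|\geq C.
\end{equation}
Let $z_0\in\partial\Sigma(p)$ be such that
\begin{equation}\label{double}
p^{-1}(z_0)\cap\real^2=\{0\},\qquad |p(X)-z_0|\sim|X|^2\ \text{ for small real }X,
\end{equation}
and suppose that, for some $\eps_0>0$ and $\theta_0\in\real$,
\begin{equation}\label{cone}
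z_0+se^{i\theta}\notin\Sigma(p),\qquad 0<s<\eps_0,\quad|\theta-\theta_0|<\eps_0.
\end{equation}
The domain of $P$ is the Sobolev space $H(m)$. The Hamilton map of the Hessian is
$$
F=\frac12\begin{pmatrix}p''_{x\xi}(0)&p''_{\xi\xi}(0)\\
-p''_{xx}(0)&-p''_{x\xi}(0)\end{pmatrix}.
$$

\begin{theo}\label{main}
Assume {\rm (\ref{symbol})--(\ref{cone})}. Then $\Re\alpha p''(0)>0$ for some
$\alpha\in\comp$ with $|\alpha|=1$, and $F$ has exactly one eigenvalue $\mu$ with
$\Re(\alpha\mu/i)>0$. There exist $c_0,c_1>0$, a neighborhood $U$ of $z_0$, and a
function $G(q;h)$, holomorphic in $q$ in a fixed disc around $0$, with
$$
G(q;h)\sim\sum_{j=0}^\infty h^jG_j(q),\qquad G_0(0)=0,\qquad G_0'(0)=\frac{2\mu}{i},
$$
uniformly in that disc, such that for small $h$ the operator $P$ has distinct,
algebraically simple eigenvalues
$$
z_k=z_0+G\Big(h\big(k+\tfrac12\big);h\Big)+\cO(e^{-c_1/h}),\qquad k\in\nat,\quad
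hk\leq c_0,
$$
and no other spectrum in $U$. The error is uniform in $k$.
\end{theo}

This contains Theorem 1.1 of~\cite{Hi}, where the error is $\cO(h^\infty)$. The
function $G$ is given by an explicit recursion. For the example $(hD_x)^2+cx^2+x^4$
of~\cite{Hi}, its first steps give $G_0(q)=2\sqrt c\,q+\frac{3}{2c}q^2+\cO(q^3)$.

The idea is as follows. After a dilation, $P$ is a perturbation of size $\eps$ of a
quadratic operator, which acts on a suitable basis of polynomials times a Gaussian
as $h\zeta\partial_\zeta$ acts on the powers of $\zeta$. We carry out perturbation
theory to order $K\approx1/h$. Only $\cO(K)$ powers of $\zeta$ occur, so
$h\zeta\partial_\zeta$ is a {\em bounded} operator, and the Riccati equation of the
WKB method can be solved by contraction, with no loss of derivatives. Its solution
yields the whole formal resolvent. The truncation error is $(C\eps)^K$, while each
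of the other steps costs a factor $C^K$, with $C$ independent of $\eps$. These losses
are harmless when $\eps$ is small, so we can stay in $L^2(\real)$.

Several ingredients are classical. The dilation is also used in~\cite{Hi}.
Quantization through a Riccati equation on a closed complex contour goes back to
Dunham~\cite{Du} and, in the Bargmann representation, to Voros~\cite{Vo}. Gevrey
bounds for the formal perturbation series were proved by Garay~\cite{Ga}, and
Toloza~\cite{To} used optimal truncation for a fixed number of eigenvalues of a
selfadjoint Schr\"odinger operator. We do not rely on the results of these papers.

The only facts that we quote belong to the basic $C^\infty$ Weyl
calculus~\cite[Chapters 4, 8, 13]{Zw}. Real linear canonical transformations are
implemented by unitary operators. If $c\in S(m_1)$ and $c'\in S(m_2)$, then the
symbol of $c^wc'^w$ is $cc'+\cO(h)$ in $S(m_1m_2)$. Bounded sets in $S(1)$ give
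uniformly bounded operators on $L^2$, with $\|c^w\|\leq\sup|c|+\cO(h)$ for fixed $c$,
and symbols in $S(1/m)$ give operators $L^2\to H(m)$, compact on $L^2$. In
particular, since $\Sigma(p)\neq\comp$, the operator $P$ has compact resolvent for
small $h$, and $P-z$ is bijective as soon as it is surjective.

\section{Proof of Theorem 1.1}

We first factor the quadratic part $p_2(X)=\langle p''(0)X,X\rangle/2$ of $p-z_0$,
in the manner of~\cite[Lemma 3.1]{Sj}.

\begin{prop}\label{quad}
After a real linear canonical change of variables, we have
$$
p_2=\omega\,ba,\qquad a=\frac{x+i\xi}{\sqrt2},\qquad
b=\frac{x-i\xi}{\sqrt2}+\gamma a,\qquad \omega\neq0,\quad|\gamma|<1.
$$
\end{prop}

\begin{proof}
The form $p_2$ is a product of two complex linear forms. By (\ref{double}), both are
real linear isomorphisms $\real^2\to\comp$. If they had the same orientation,
$p-z_0$ would have winding number $\pm2$ along every small circle around $0$. It
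would then take arbitrarily small nonzero values on every ray, contrary to
(\ref{cone}). Hence one factor preserves the orientation, and a change of variables
of determinant one makes it a multiple of $a$. The other factor reverses the
orientation, and so is a multiple of $\bar a+\gamma a$ with $|\gamma|<1$.
\end{proof}

With $\alpha=|\omega|/\omega$ we get $\Re\alpha p_2\geq|\omega|(1-|\gamma|)|a|^2$.
Since $H_{p_2}a=-i\omega a$ and $H_{p_2}b=i\omega b$, the eigenvalues of $F$ are
$\pm i\omega/2$, and $\omega=2\mu/i$. We now replace $P$ by
$\omega^{-1}(P-P(0;h))$. As $P(0;h)\sim z_0+hp_1(0)+\cdots$, it is enough to
describe the spectrum of the new operator near $0$, with $G_0(q)=q+\cO(q^2)$. Its
symbol has the form
$$
P=p+hr,\qquad p=ba+\cO(|X|^3),\qquad r(X;h)\sim\sum_{j\geq0}h^jr_j(X),\qquad
r(0;h)=0.
$$
Let $\|\cdot\|_\infty$ be the supremum norm on a fixed small complex ball around $0$,
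and fix $M>\|r_0\|_\infty$.

\medskip
Let $\eps>0$ be small, and put
$$
\hbar=h/\eps^2,\qquad K=\lfloor1/\hbar\rfloor.
$$
From now on, symbols are quantized with the parameter $\hbar$. By a dilation,
$\eps^{-2}P$ is unitarily equivalent to the operator $\cP$ with symbol
$\eps^{-2}P(\eps X;h)$. The Taylor series of this symbol is
$$
\sum_{n\geq0}\eps^nV_n(X),\qquad V_0=ba,\qquad
V_n=p^{[n+2]}+\hbar r^{[n]}\quad(n\geq1),
$$
where $[n]$ indicates the homogeneous part of degree $n$. By Cauchy's inequalities,
the moduli of the coefficients of $V_n$, as a polynomial in $(a,b)$, add up to at
most $C^{n+2}$.

Here and below, {\em constants $C$ are independent of $\eps$ and $h$}, and $h$ is
small depending on $\eps$. Thus fixed powers of $1/\hbar$, constants depending on
$\eps$, and $e^{C/\hbar}$ are all bounded by $C^K$. We call a quantity {\em
negligible} if it is bounded by $(C\eps)^K$. This property is preserved under
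multiplication by $C^K$. Only finitely many such constants $C$ will occur, so that,
once $\eps$ has been fixed small enough, all our negligible quantities are at most
$e^{-1/\hbar}$.

\medskip
Let $A=a^w$, $B=b^w=A^*+\gamma A$, and $\phi_0=(\pi\hbar)^{-1/4}e^{-x^2/2\hbar}$.
Then $[A,B]=\hbar$ and $A\phi_0=0$, so the map $\iota f=f(B)\phi_0$, defined for
polynomials $f\in\comp[\zeta]$, satisfies
$$
B\iota=\iota\,\zeta,\qquad A\iota=\iota\,\hbar\partial_\zeta.
$$
We write $\iota f=\tilde f(x)\phi_0$, and denote by $|f|_1$ the sum of the moduli of
the coefficients of a (Laurent) polynomial. We claim that
\begin{equation}\label{norms}
\text{for }\deg f\leq7K,\text{ the norms }|f|_1,\ |\tilde f|_1,\ \|\iota f\|_{L^2}
\text{ agree up to factors }C^K.
\end{equation}
Indeed, let $Z,Z'$ be any two of the operators $B$, $A^*$, $x$. Then $Z'$ is a fixed
linear combination of $Z$ and $A$, and $AZ^j\phi_0$ is a fixed multiple of
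$\hbar jZ^{j-1}\phi_0$. By induction on $j\leq7K$, the function $Z'^j\phi_0$ is a
combination of the $Z^l\phi_0$, $l\leq j$, with coefficients of total modulus at most
$C^j$. Finally, the Hermite functions $(A^*)^j\phi_0$ are orthogonal, with squared
norms $j!\,\hbar^j\in[e^{-1/\hbar},7^j]$. This proves (\ref{norms}). It also shows
that $\iota$ maps the polynomials of degree $\leq K$ bijectively onto the span $\cH$
of the first $K+1$ Hermite functions.

Put $\Theta=\hbar\zeta\partial_\zeta$. The Weyl quantization of a monomial in $a,b$
is the average of the corresponding products of $A,B$ in all orders. Hence
$V_0^w\iota=\iota(\Theta+\hbar/2)$, and $V_n^w\iota=\iota L_n$ for $n\geq1$, where
$L_n$ is a combination of products of at most $n+2$ factors $\zeta$ and
$\hbar\partial_\zeta=\zeta^{-1}\Theta$. We move the powers of $\zeta$ to the left,
using $\Theta\zeta^\nu=\zeta^\nu(\Theta+\hbar\nu)$. For $n|\hbar|\leq1$ the shifts
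$\hbar\nu$ have modulus at most $3$, and we get
\begin{equation}\label{Ln}
L_n=\sum_{|\nu|\leq n+2}\ \sum_{l=0}^{n+2}c_{n\nu l}\,\zeta^\nu\Theta^l,\qquad
\sum_{\nu,l}|c_{n\nu l}|\leq C_0^n\quad\text{if }n|\hbar|\leq1.
\end{equation}
The $c_{n\nu l}$ are polynomials in $\hbar$ and the Taylor coefficients of $r$. We
choose $C_0$ so that the bound holds also for complex $\hbar$ and for every
holomorphic $r$ with $\|r\|_\infty\leq2M$.

\medskip
We turn to the formal problem, with an indeterminate $t$ in place of $\eps$. For a
small constant $\tau\in(0,1)$, we give the algebra
$\cR=\comp[\zeta,\zeta^{-1},t]/(t^{K+1})$ the submultiplicative norm
$$
\Big\|\sum_{n=0}^Kt^nf_n(\zeta)\Big\|=\sum_{n=0}^K\tau^n|f_n|_1.
$$
Consider the finite-dimensional subspaces spanned by the monomials $t^n\zeta^j$ with
$$
\cC:\ j=0,\qquad \cA:\ |j|\leq3n,\qquad \cM:\ |j|\leq3n+K,\qquad
\cM_+:\ 0\leq j\leq3n+K.
$$
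Then $\cA$ is an algebra and $\cA\cM\subset\cM$. The norm of $\Theta$ is at most $3$
on $\cA$ and at most $4$ on $\cM$. The operator
$$
L=\Theta+\sum_{n=1}^Kt^nL_n
$$
preserves $\cM$, as $n+2\leq3n$. It preserves $\cM_+$ as well, since $L_n$ maps
polynomials to polynomials. We write $\langle f\rangle\in\cC$ for the coefficient of
$\zeta^0$ in $f\in\cR$. The next result is the heart of the proof.

\begin{prop}\label{formal}
Let $\tau$ be small enough, depending only on $C_0$. For $|q|\leq1$ there are
$g=q+\sum_{n=1}^Kt^ng_n\in\cC$, an invertible $E\in\cA$, and an operator $T$ on $\cM$,
all depending polynomially on $q$, such that
\begin{equation}\label{factor}
(L-g)E=E\,T\,(\Theta-q)\quad\text{on }\cM,
\end{equation}
and $\|g-q\|\leq1/2$, $\|E^{\pm1}\|\leq e^{1/\hbar}$, $\|T-1\|\leq1/2$.
\end{prop}

\begin{proof}
For $w\in\cA$, acting by multiplication, put
$$
\cN(w)=\sum_{n=1}^K\sum_{\nu,l}c_{n\nu l}\,t^n\zeta^\nu(\Theta+w)^l1\in\cA.
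$$
On the ball $\|w\|\leq5$ we have $\|\Theta+w\|\leq8$. The map $\cN$ is therefore
bounded there by $\sum_{n\geq1}(C_0\tau)^n8^{n+2}$, and has Lipschitz constant at
most $\sum_{n\geq1}(C_0\tau)^n(n+2)8^{n+1}$. We fix $\tau$ so that both sums are at
most $1/2$. The map $f\mapsto\langle f\rangle-f$ has norm one, so by the contraction
principle the equation
\begin{equation}\label{fixed}
v=\langle\cN(q+v)\rangle-\cN(q+v)
\end{equation}
has a solution in the unit ball of $\cA$. Every term of $\cN$ contains a factor $t$.
Hence $v$ has no term in $t^0$, and (\ref{fixed}) determines its coefficients
recursively, as polynomials in $q$, $\hbar$ and the $c_{n\nu l}$. With
$g=q+\langle\cN(q+v)\rangle$, we have solved the Riccati equation
\begin{equation}\label{riccati}
q+v+\cN(q+v)=g.
\end{equation}

Since $\langle v\rangle=0$, dividing the coefficient of $\zeta^j$ by $j$ gives
$\varphi\in\cA$ with $\zeta\partial_\zeta\varphi=v$ and $\|\varphi\|\leq1$. Let
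$E=e^{\varphi/\hbar}$, which is a finite sum because $\varphi$ is nilpotent.
Conjugation by $\zeta^jE$ turns $\Theta$ into $\Theta+\hbar j+v$. Using
(\ref{riccati}), we find for $|j|\leq4K$ that
$$
(L-g)(\zeta^jE)=\zeta^jE\,\big(\hbar j+v+\cN(\hbar j+v)-g\big)
=\zeta^jE\,(1+\beta_j)(\hbar j-q),
$$
where
$$
\beta_j=\frac{\cN(\hbar j+v)-\cN(q+v)}{\hbar j-q}\in\cA.
$$
This is a polynomial in $q$, and $\|\beta_j\|\leq1/2$ by the Lipschitz bound. It
remains to define $T(t^n\zeta^j)=t^n\zeta^j(1+\beta_j)$. Since the norm is a weighted
$\ell^1$ norm, we have $\|T-1\|\leq1/2$.
\end{proof}

We draw three consequences. Notice that $L-g(q)$ maps $t^n\zeta^j$ to
$(\hbar j-q)t^n\zeta^j$ plus terms of higher order in $t$. It is thus invertible on
$\cM_+$ when $q\notin\hbar\nat$, and on $\cM/\cM_+$ when $q\in\hbar\nat$.

First, the inverse $R(q)$ of $L-g(q)$ on $\cM_+$ is holomorphic outside $\hbar\nat$.
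By (\ref{factor}), it is the restriction of $E(\Theta-q)^{-1}T^{-1}E^{-1}$ when
$q\notin\hbar\z$, so its norm is at most $C^K/{\rm dist}(q,\hbar\z)$. Applying the
maximum principle in the discs of radius $\hbar/2$ around the negative points of
$\hbar\z$, we obtain
\begin{equation}\label{R}
\|R(q)\|\leq\frac{C^K}{d(q)},\qquad d(q)={\rm dist}(q,\hbar\nat),\quad|q|\leq1/2.
\end{equation}
Second, let $k\in\nat$, $\hbar k\leq1/2$, and put $e_k=\zeta^kE(\hbar k)$. By
(\ref{factor}) and the invertibility on $\cM/\cM_+$,
\begin{equation}\label{ek}
(L-g(\hbar k))e_k=0,\qquad e_k\in\cM_+.
\end{equation}
Third, the formula for $R(q)$ shows that near $q=\hbar k$,
\begin{equation}\label{pole}
R(q)f=\frac{\sigma_k(f)\,e_k}{\hbar k-q}+\text{a holomorphic term},\qquad
\|\sigma_k(f)\|\leq C^K\|f\|,
\end{equation}
where $\sigma_k(f)=\langle\zeta^{-k}T(\hbar k)^{-1}E(\hbar k)^{-1}f\rangle\in\cC$.

\medskip
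We now return to $\cP$, assuming that $\eps\leq\tau/2$. For
$f=\sum_{n\leq K}t^nf_n\in\cR$, let $f_\eps=\sum_{n\leq K}\eps^nf_n$, so that
$|f_\eps|_1\leq\|f\|$. Define
$$
J:\cM_+\to L^2,\quad Jf=\iota f_\eps,\qquad\qquad z(q)=\frac\hbar2+g(q)_\eps.
$$
By (\ref{norms}), we have $\|J\|\leq C^K$.

\begin{prop}\label{realize}
Let $f\in\cM_+$, $\sigma\in\cC$, $|q|\leq1$, and $0\leq\hbar k\leq1/2$. Then
\begin{align}
\|J(\sigma f)-\sigma_\eps Jf\|&\leq(C\eps)^K\|\sigma\|\,\|f\|,\label{mult}\\
\|(\cP-z(q))Jf-J(L-g(q))f\|&\leq(C\eps)^K\|f\|,\label{inter}\\
\|Je_k\|&\geq C^{-K}.\label{lower}
\end{align}
\end{prop}

\begin{proof}
A product in $\cR$ omits only terms of degree greater than $K$ in $t$. Hence
$$
|f_\eps f'_\eps-(ff')_\eps|_1\leq(\eps/\tau)^K\|f\|\,\|f'\|,\qquad f,f'\in\cR.
$$
Together with (\ref{norms}), this gives (\ref{mult}). For the pair $E$, $E^{-1}$ it
shows that $E_\eps(E^{-1})_\eps-1$ is negligible. So
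$|E_\eps|_1\geq e^{-1/\hbar}/2$, and (\ref{lower}) follows from (\ref{norms}).

To prove (\ref{inter}), let
$\rho(X)=\eps^{-2}P(\eps X;h)-\sum_{n=0}^K\eps^nV_n(X)$ and $\psi=Jf$. Then
$$
(\cP-\hbar/2)Jf-JLf=\iota\Big(\sum_{n,n'\leq K,\ n+n'>K}\eps^{n+n'}L_nf_{n'}\Big)
+\rho^w\psi.
$$
The sum is a polynomial of degree at most $7K$. By (\ref{Ln}), its norm
$|\cdot|_1$ is at most $(\eps/\tau)^K\sum_{n\geq1}(C_0\tau)^n4^{n+2}\|f\|$. In view of
(\ref{norms}) and of (\ref{mult}) with $\sigma=g(q)$, it only remains to estimate
$\rho^w\psi$. We may assume that $\|f\|=1$.

The function $\rho$ is holomorphic for $|\Im X|<4$ when $\eps$ is small. Put
$s=C_1\eps(1+|X|)$, with $C_1$ so large that $|\eps^{n+2}V_n(X)|\leq(s/2)^{n+2}$ for
all $n$. If $s\leq1$, then $\eps^2\rho$ is the tail of a convergent Taylor series and
is at most $s^{K+2}$ in modulus. If $s\geq1$, then
$|P(\eps X;h)|\leq Cs^{N_0}\leq Cs^{K+2}$, and the terms subtracted from it add up to
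at most $s^{K+2}$. In both cases,
$$
|\rho(X)|\leq(C\eps)^K(1+|X|)^{K+2}\leq(C\eps)^Ke^{|X|/\hbar},\qquad|\Im X|<4,
$$
with a larger $C$ in the last expression. Likewise, (\ref{norms}) gives
$$
|\psi(y)|\leq C^K(1+|y|)^{4K}|e^{-y^2/2\hbar}|\leq C^Ke^{-4|y|/\hbar},\qquad
|\Im y|\leq2.
$$
For real $x$, write
$$
\rho^w\psi(x)=\frac1{2\pi\hbar}\int e^{ix\xi/\hbar}I(x,\xi)\,d\xi,\qquad
I(x,\xi)=\int e^{-iy\xi/\hbar}\rho\Big(\frac{x+y}2,\xi\Big)\psi(y)\,dy.
$$
The function $I$ is holomorphic in $\xi$ near the strip $|\Im\xi|\leq2$. For $\xi$ in
this strip, we move the $y$-contour to $\Im y=-2\sgn\Re\xi$, where
$|e^{-iy\xi/\hbar}|\leq e^{2(|\Re y|-|\Re\xi|)/\hbar}$. This gives
$$
|I(x,\xi)|\leq(C\eps)^Ke^{(|x|-|\Re\xi|)/\hbar}.
$$
We can then move the $\xi$-contour to $\Im\xi=2\sgn x$, and we obtain
$|\rho^w\psi(x)|\leq(C\eps)^Ke^{-|x|/\hbar}$. Thus $\|\rho^w\psi\|$ is negligible.
\end{proof}

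Ordinary ellipticity takes care of the rest of phase space. Fix
$\chi\in C_0^\infty(\real^2;[0,1])$, supported in $|X|\leq1$ and equal to $1$ near
$0$. By (\ref{ell}) and (\ref{double}), $|p(X)|\geq\min(|X|^2,1)/C$ on $\real^2$. So
there is $\delta\in(0,1/10)$, independent of $\eps$, such that
$|\eps^{-2}p(\eps X)|\geq8\delta$ on the support of $1-\chi$. For $|z|\leq4\delta$,
the quantization $Q(z)$ of $(1-\chi(X))/(\eps^{-2}p(\eps X)-z)$ maps $L^2$ into the
domain of $\cP$, depends holomorphically on $z$, and satisfies
$$
(\cP-z)Q(z)=1-\chi^w+\cO_\eps(\hbar).
$$
Let $\Pi_\cH$ be the orthogonal projection onto $\cH$. Since
$A^*A\geq\hbar(K+1)\geq1$ on $\cH^\perp$, we have
$$
\|(1-\Pi_\cH)\chi^w\|\leq\|A^*A\chi^w\|\leq\sup|a|^2\chi+\cO(\hbar)\leq
\tfrac12+\cO(\hbar).
$$
Hence $W(z)=(\cP-z)Q(z)+\Pi_\cH\chi^w$ satisfies $\|W(z)-1\|\leq3/4$. Put
$Q_1=QW^{-1}$ and $S=\iota^{-1}\Pi_\cH\chi^wW^{-1}$, viewing polynomials of degree
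$\leq K$ as elements of $\cM_+$. These operators are holomorphic in $z$, and by
(\ref{norms}),
\begin{equation}\label{ext}
(\cP-z)Q_1(z)+JS(z)=1,\qquad\|Q_1(z)\|+\|S(z)\|\leq C^K.
\end{equation}

We use $q$ as the spectral parameter. We have $|z(q)-q|\leq\hbar/2+\eps/\tau$ for
$|q|\leq1$. For small $\eps$, Cauchy's inequality and Rouch\'e's theorem show that
$z(q)$ is injective on the disc $|q|\leq3\delta$, with $|z'(q)-1|\leq1/2$ and
$|z(q)|\leq4\delta$ there, and that the image of $|q|\leq3\delta/2$ contains the disc
$|z|\leq\delta$. For $|q|\leq3\delta$, let
$$
\cE(q)=Q_1(z(q))+JR(q)S(z(q)).
$$
By (\ref{R}), (\ref{inter}) and (\ref{ext}), there is a negligible number $\eta$ such
that
$$
\|\cE(q)\|\leq\frac{C^K}{d(q)},\qquad\|(\cP-z(q))\cE(q)-1\|\leq\frac{\eta}{d(q)}.
$$
When $d(q)\geq2\eta$, the operator $\cP-z(q)$ is therefore surjective, hence
bijective, and
\begin{equation}\label{res}
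\|(\cP-z(q))^{-1}\|\leq\frac{C^K}{d(q)},\qquad
\|(\cP-z(q))^{-1}-\cE(q)\|\leq\frac{C^K\eta}{d(q)^2}.
\end{equation}

It remains to count the eigenvalues near each $z(\hbar k)$ with
$0\leq\hbar k\leq2\delta$. Consider the Riesz projection
$$
\Pi_k=\frac1{2\pi i}\oint_{|q-\hbar k|=\hbar/2}(z(q)-\cP)^{-1}z'(q)\,dq.
$$
By (\ref{res}), we may replace $(z(q)-\cP)^{-1}$ by $-\cE(q)$, with a negligible
error. We compute the residue from (\ref{pole}) and apply (\ref{mult}). Up to an
operator of negligible norm, $\Pi_k$ is then the map
$$
u\mapsto\ell(u)\,Je_k,\qquad
\ell(u)=z'(\hbar k)\,\sigma_k\big(S(z(\hbar k))u\big)_\eps\in\comp.
$$
The linear form $\ell$ thus cannot vanish on a unit vector $u=\Pi_ku$, so $\Pi_k$ has
rank at most one. If $\Pi_k$ were zero, the resolvent would be holomorphic inside the
contour, and (\ref{res}) and the maximum principle would give
$\|(\cP-z(\hbar k))^{-1}\|\leq C^K$. But $(\cP-z(\hbar k))Je_k$ is negligible, by
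(\ref{ek}) and (\ref{inter}). So $Je_k$ would be negligible too, which contradicts
(\ref{lower}) for small $\eps$. We now fix $\eps$, and have proved the following.

\begin{prop}\label{spectrum}
For small $h$ and each $k\in\nat$ with $\hbar k\leq2\delta$, the operator $\cP$ has
an algebraically simple eigenvalue $z(\hbar k)+\cO(e^{-1/\hbar})$. These eigenvalues
are distinct, and $\cP$ has no others in the disc $|z|\leq\delta$.
\end{prop}

Undoing the dilation, we get the eigenvalues of Theorem~\ref{main}, with
$$
G(q;h)=\eps^2z\Big(\frac{q-h/2}{\eps^2}\Big),\qquad|q|<\eps^2/2.
$$
We finish by expanding $z(q)=q+\hbar/2+\sum_{n=1}^K\eps^ng_n$ in powers of $\hbar$.
The recursion (\ref{fixed}) shows that $g_n=g_n(q,\hbar,r)$ is a polynomial in $q$,
$\hbar$ and the Taylor coefficients of $r$, and that it does not depend on $K\geq n$.
The solution of (\ref{fixed}) used only (\ref{Ln}) and $K|\hbar|\leq1$. Repeating it
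with $K=n$ and complex $\hbar$, we get
$$
|g_n(q,\hbar,r)|\leq\tau^{-n}\qquad\text{for }|q|\leq1,\quad|\hbar|\leq1/n,\quad
\|r\|_\infty\leq2M.
$$
Fix $N\geq1$, and let $r^{(N)}=\sum_{j<N}(\eps^2\hbar)^jr_j$. For $n\leq K$, Cauchy's
inequality in the variable $r$ shows that replacing $r(\cdot;h)$ by $r^{(N)}$ changes
$g_n$ by $\cO(\tau^{-n}\hbar^N)$. The polynomial
$\hbar\mapsto g_n(q,\hbar,r^{(N)})$ is bounded by $\tau^{-n}$ on a disc
$|\hbar|\leq\kappa_N/n$, with $\kappa_N>0$. Its Taylor coefficients $g_{nj}(q)$,
$j<N$, are independent of $N$ and are $\cO(\tau^{-n}n^j)$. Uniformly for
$1\leq n\leq K$ and $|q|\leq1$, we thus have
$$
g_n=\sum_{j<N}\hbar^jg_{nj}(q)+\cO\big(\tau^{-n}(n\hbar)^N\big).
$$
This follows from Cauchy's inequalities when $n\hbar\leq\kappa_N/2$. Otherwise, $g_n$
and the terms of the sum are each of the size of the remainder. We multiply by
$\eps^n$ and sum over $n$, recalling that $\eps\leq\tau/2$. The terms
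$\eps^ng_{nj}$ with $n>K$ add up to $\cO(\hbar^\infty)$, and so
$$
z(q)\sim q+\frac\hbar2+\sum_{j\geq0}\hbar^j\sum_{n\geq1}\eps^ng_{nj}(q),\qquad
|q|\leq1.
$$
Taylor's formula for the shift by $h/2$ now gives the expansion of $G$, with
$$
G_0(q)=q+\sum_{n\geq1}\eps^{n+2}g_{n0}(q/\eps^2).
$$
When $\hbar=0$, $\cN(w)$ is the sum of the terms $t^np^{[n+2]}$, evaluated at
$b=\zeta$, $a=w/\zeta$. Give $q$, $\zeta$, $t$ the weights $2$, $1$, $-1$. If $w$ is
homogeneous of weight $2$, then so is $\cN(w)$, and hence so are $v$ and $g$, by
(\ref{fixed}). It follows that $g_{n0}$ vanishes for odd $n$ and is a multiple of
$q^{1+n/2}$ for even $n$. Therefore $G_0(q)=q+\cO(q^2)$, and the proof of
Theorem~\ref{main} is complete.

\end{document}
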